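\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\newcommand{\gl}{{\rm gl}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sp}{{\rm Sp}}
\begin{document}

\baselineskip18truept
\begin{center}
{\LARGE{\scshape Geometric linking numbers}\\[4pt]
from the non-Abelian BF system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

GEOMETRIC LINKING NUMBER, the least number of points, counted without signs, in which a system of loops meets a ball spanning a sphere of codimension two. We show that, for unlinked spheres in any dimension $D\geq4$, it is computed exactly by observables of the non-Abelian BF system.

Let ${\cal M}^D$ be a closed, connected, oriented smooth manifold. We assume throughout that $\pi=\pi_1({\cal M}^D)$ is neither infinite cyclic nor a non-trivial free product. This admits simply connected manifolds, lens spaces, tori and hyperbolic manifolds. A \emph{link} consists of oriented $(D-2)$-spheres $S_1,\dots,S_n$ which bound disjoint smooth $(D-1)$-balls $B_1,\dots,B_n$, and of an arbitrary system $\Gamma$ of disjoint oriented loops $\gamma_1,\dots,\gamma_m$ in the complement of $S=\bigcup S_j$. Its geometric linking numbers are
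$$
\gl_j=\min_{B'}\#(\Gamma\cap B'),
$$
where $B'$ runs over all smoothly embedded balls with boundary $S_j$ which miss the other spheres and are transverse to $\Gamma$.

The BF system with a compact gauge group $K$ has the action
$$
\int_{{\cal M}^D}\Tr(B_{D-2}\wedge F_A).
\eqno(1)
$$
A Wilson surface on $S_j$ is a source for $B_{D-2}$. Integration over this field makes $A$ flat away from $S$, and confines its holonomy around $S_j$ to a conjugacy class $C_j\subset K$ [2]. By van Kampen's theorem,
$$
\Pi:=\pi_1({\cal M}^D\setminus S)=\pi*\langle x_1\rangle*\dots*\langle x_n\rangle,
\eqno(2)
$$
where $x_j$ is a meridian crossing $B_j$ once. Such a connection therefore consists of a flat background $\rho:\pi\to K$ and of elements $X_j\in C_j$. Let $w_i\in\Pi$ represent $\gamma_i$. In the sector $\rho$, the normalized correlator of $k$ copies of each Wilson loop, taken in a representation $R$, is
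$$
\int_{C_1\times\dots\times C_n}\ \prod_{i=1}^m
\bigl[\Tr_R\,w_i(\rho,X_1,\dots,X_n)\bigr]^k\,dX_1\cdots dX_n .
\eqno(3)
$$
Here $dX_j$ is the invariant probability measure, as used in [2] for string-like defects. The functional integral serves only as motivation. We take (3) as the definition, and all statements below concern this finite-dimensional integral.

In the Abelian case, with $K={\rm U}(1)$, trivial $\rho$ and $C_j=\{z_j\}$, the correlator is $\prod_j z_j^{k\ell_j}$, where $\ell_j$ is the signed number of points of $\Gamma\cap B_j$. This is the linking number formula of [1] for $(D-2)$-forms. What the non-Abelian observables measure for $D>3$ is left open there. Later work obtained perturbative invariants of higher-dimensional knots [3], as well as triple and higher linking numbers of Milnor type from twisted BF actions [4]. These are signed counts. An invariant which depends only on the image of the loops in a fixed nilpotent quotient of $\Pi$ cannot determine $\gl_j$, because it vanishes on long iterated commutators. On the algebraic side, averages of traces of words are known to detect primitivity and stable commutator length [5]. In three dimensions, a relation between a polynomial degree and an unsigned count was proposed in the wrapping conjecture [6]. We know of no earlier computation of $\gl_j$ from a topological field theory in $D\geq4$.

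For the non-Abelian system we make the following choices. Let $\Sp(N)$ be the compact symplectic group acting on $V={\mathbb C}^{2N}$, so that $\Sp(1)={\rm SU}(2)$. For $|z|=1$, let $C(z)$ be its class with eigenvalues $z,z^{-1},1,\dots,1$. Given a finite quotient $\pi\to G$, written $g\mapsto\bar g$, put
$$
K=\Sp(N)^G\rtimes G,\qquad R=V^{\otimes G},\qquad
\rho(g)=\bar g,\qquad C_j=C(z_j)^G,
$$
where $\bar g\,(X_h)_{h\in G}\,\bar g^{-1}=(X_{h\bar g})_{h\in G}$. We denote the resulting correlator (3) by $W_{G,N,k}(z_1,\dots,z_n)$. For simply connected ${\cal M}^D$, this is just the $\Sp(N)$ system with Wilson loops in the defining representation.

\medskip\noindent
{\scshape Theorem.} \emph{{\rm (a)} $W_{G,N,k}$ is an isotopy invariant of the link. It is a Laurent polynomial, symmetric under each $z_j\mapsto z_j^{-1}$, and its degree in $z_j$ is at most $k|G|\,\gl_j$.}

\emph{{\rm (b)} Let $\pi$ be residually finite. For every link there are a finite quotient $G$ and infinitely many $k$ such that, for each of these $k$ and all but finitely many $N$, the monomial $\prod_j z_j^{k|G|\gl_j}$ occurs in $W_{G,N,k}$. In particular,}
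$$
\gl_j=\max_{G,N,k}\ \frac{\deg_{z_j}W_{G,N,k}}{k|G|}.
\eqno(4)
$$

\emph{{\rm (c)} If $\pi$ is not residually finite, there are two links with $n=m=1$, one with $\gl_1=2$ and one with $\gl_1=0$, whose correlators {\rm (3)} agree for every compact Lie group $K$ and all $R$, $\rho$, $C_1$, $k$.}
\medskip

Thus the BF correlators determine the geometric linking numbers of all links in ${\cal M}^D$ exactly when $\pi$ is residually finite. The difficulty is in (b), because averaging over the classes can cancel the leading term of a trace. We first translate $\gl_j$ into group theory, then derive a cut inequality from minimality, and finally show that this inequality prevents the cancellation.

Let ${\cal A}$ be the group of automorphisms of $\Pi$ generated by the inner ones and by the \emph{moves}
$$
x_j\mapsto a\,x_j\,a^{-1},\qquad a\in\pi\quad\hbox{or}\quad a=x_i^{\pm1},\ i\neq j,
$$
which fix $\pi$ and the other meridians. We use the following classical fact [7]: an automorphism of (2) which restricts to a conjugation on every factor is a product of automorphisms that conjugate a single factor by an element of a factor. Conjugating the factor $\pi$ alone differs from a product of moves by an inner automorphism. Hence all these automorphisms belong to ${\cal A}$.

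\medskip\noindent
{\scshape Lemma 1.} \emph{The integral {\rm (3)} does not change when all $w_i$ are replaced by $\phi(w_i)$ with $\phi\in{\cal A}$. The number $\gl_j$ is the least total number of letters $x_j^{\pm1}$ in spellings of the words $\phi(w_1),\dots,\phi(w_m)$ as cyclic words, over all $\phi\in{\cal A}$.}
\medskip

\emph{Proof.} A move conjugates $X_j$ by an element independent of $X_j$, so it preserves the measure. Inner automorphisms preserve traces. This proves the first claim.

A move is induced by an isotopy of ${\cal M}^D$ which shrinks $S_j$, carries it along a loop representing $a$ or $a^{-1}$, and returns it to its place. For $D\geq4$, homotopic systems of loops in ${\cal M}^D\setminus S$ are isotopic, by general position. So each spelling of the words $\phi(w_i)$ is realized by an isotopic link which meets $B_j$ once for every letter $x_j^{\pm1}$. Hence $\gl_j$ is at most the stated minimum.

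Conversely, let $B'$ be any ball admitted in the definition of $\gl_j$. A thin neighbourhood of $B'$ is a $D$-ball in which $S_j$ is unknotted. Its boundary is simply connected, so $\Pi=\langle y_j\rangle*P$, where $y_j$ is a meridian of $S_j$ and $P$ is the fundamental group of the complement of $B'\cup S$. The loops can be spelled in $P$ and $y_j$ with $\#(\Gamma\cap B')$ letters $y_j^{\pm1}$.

The group $P$ contains a conjugate of each $x_i$, $i\neq j$. By our assumption on $\pi$ and Kurosh's theorem [8], it also contains a conjugate of $\pi$. Apply Kurosh's theorem to $P$ as a subgroup of (2). It shows that $P$ is the free product of a conjugate of $\pi$, of conjugates $\langle y_i\rangle$ of the $\langle x_i\rangle$, $i\neq j$, and of a further factor. By Grushko's theorem [8], ${\rm rank}\,P={\rm rank}\,\pi+n-1$, and so the further factor is trivial. Therefore some $\psi\in{\cal A}$ maps the factors of (2) onto the new factors, with $\psi(x_i)=y_i$ for all $i$. The words $\psi^{-1}(w_i)$ can then be spelled with $\#(\Gamma\cap B')$ letters $x_j^{\pm1}$. $\Box$
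\medskip

By the same argument, any two choices of the balls and meridians in (2) differ by an element of ${\cal A}$. Hence (3) is an isotopy invariant.

To make $W_{G,N,k}$ explicit, write $X_j=(X_{j,h})_{h\in G}$, and spell a word cyclically as
$$
w=x_{j_1}^{\epsilon_1}g_1\,x_{j_2}^{\epsilon_2}g_2\cdots x_{j_q}^{\epsilon_q}g_q,
\qquad \epsilon_i=\pm1,\quad g_i\in\pi .
\eqno(5)
$$
Its \emph{lift} starting at $h\in G$ is the product
$$
X_{j_1,h}^{\epsilon_1}\,X_{j_2,h\bar g_1}^{\epsilon_2}\,X_{j_3,h\bar g_1\bar g_2}^{\epsilon_3}\cdots,
$$
continued around $w$ until a full turn ends on the sheet $h$ again. The trace of a cyclic permutation of tensor factors, composed with operators on those factors, is the trace of their product. Thus $\Tr_R\,w$ is the product of the traces in $V$ of the distinct cyclic lifts of $w$. Each letter $x_j^\epsilon$ contributes one letter $X_{j,h}^\epsilon$ for every $h$. A word contained in $\pi$ contributes only a power of $2N$.

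Write vectors of $V$ as $u=(a_\nu,b_\nu)_{\nu=1}^N$, and put
$$
\omega(u,u')=\sum_\nu(a_\nu b'_\nu-b_\nu a'_\nu),\qquad
u^+=u,\qquad u^-=(-\bar b_\nu,\bar a_\nu)_{\nu=1}^N .
$$
For $|u|=1$, the orthogonal projector onto $u^\epsilon$ is $P^\epsilon=\epsilon\,u^\epsilon\,\omega(\,\cdot\,,u^{-\epsilon})$. The group $\Sp(N)$ is transitive on the unit sphere. So a uniformly distributed $X\in C(z)$ is given by
$$
X^\epsilon=1+(z-1)P^\epsilon+(z^{-1}-1)P^{-\epsilon},
\eqno(6)
$$
with $u$ uniformly distributed on that sphere. Every letter has degree at most one in $z$ and in $z^{-1}$, and $C(z)=C(z^{-1})$. Together with Lemma~1, this proves (a).

For (c), choose $g\neq1$ in the kernel of every finite quotient of $\pi$. Finitely generated linear groups are residually finite (Mal'cev [8]), so $\rho(g)=1$ for every $\rho$. The word $w=x_1gx_1^{-1}g^{-1}$ then has the same correlators as the trivial word. For $n=1$, every element of ${\cal A}$ takes $w$ to a conjugate of $x_1g'x_1^{-1}g'^{-1}$ with $g'\in\pi\setminus\{1\}$. This word is cyclically reduced, and Lemma~1 gives $\gl_1=2$.

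We turn to (b). Choose $\phi\in{\cal A}$ and spellings (5) for which the total number of letters $x_1^{\pm1},\dots,x_n^{\pm1}$ is least, and rename the words $w_i$. Let $c_j$ be the number of letters $x_j^{\pm1}$. Indices with $c_j=0$ play no role and are omitted. We say that the letter $x_j^\epsilon$ has the \emph{left end} $(j,\epsilon)$ and the \emph{right end} $(j,-\epsilon)$. Each $g_i$ in (5) is the \emph{label} of a \emph{corner}, which leads from the right end of one letter to the left end of the next. Every symbol $(j,\pm)$ carries $c_j$ ends of corners. By residual finiteness, we can choose $G$ so that
$$
\mbox{no non-trivial product of at most $2n$ labels or their inverses dies in $G$.}
\eqno(7)
$$

Define a weighted graph $H$, with parallel edges allowed, on the vertices $(j,\pm,h)$, $h\in G$. It has two kinds of edges. A \emph{handle} of type $j$ and weight $c_j$ joins $(j,+,h)$ to $(j,-,h)$. A corner from $v$ to $v'$ with label $g$ gives, for each $h$, a \emph{corner edge} of weight $1$ from $(v,h)$ to $(v',h\bar g)$. There are $L=|G|\sum_jc_j$ corner edges. None is a loop: by (7), a loop would have $v=v'$ and $g=1$, and two letters could be cancelled. The group $G$ acts on $H$ by left translation.

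For a set $U$ of vertices, let $f(U)$ be the total weight of the edges with exactly one endpoint in $U$. We say that $U$ \emph{splits} these edges. For trivial $\pi$, the next lemma is Whitehead's minimality criterion in its min-cut form [9], adapted to our moves. The general case uses the uncrossing of minimal cuts [10].

\medskip\noindent
{\scshape Lemma 2.} \emph{If $U$ splits a handle of type $a$, then $f(U)\geq2c_a$.}
\medskip

\emph{Proof.} Let $\lambda$ be the minimum of $f$ over the sets which split some handle of type $a$, and suppose that $\lambda<2c_a$. Take a minimizing set $U$ with the fewest vertices. After a translation, it splits the handle $\eta$ with endpoints $s=(a,\epsilon,1)\in U$ and $(a,-\epsilon,1)\notin U$.

The set $U$ splits no other handle. Indeed, if it split another handle, of type $b$, then removing its endpoint from $U$ would remove weight $c_b$ from the cut and add at most $c_b$. Also, $U$ induces a connected subgraph, since otherwise we could keep only the component of $s$.

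We claim that $U$ is disjoint from $U'=hU$ for $h\neq1$. Put $\eta'=h\eta$. Checking the edges one at a time gives
$$
f(U\cap U')+f(U\cup U')\leq2\lambda,\qquad
f(U\setminus U')+f(U'\setminus U)\leq2\lambda .
$$
So if both sets in one of these inequalities split handles of type $a$, both are minimizing. The handle $\eta'$ lies inside or outside $U$, and $\eta$ lies inside or outside $U'$.

If both lie outside, then $U\setminus U'$ splits $\eta$ and $U'\setminus U$ splits $\eta'$. The choice of $U$ forces $U\setminus U'=U$, as claimed. If both lie inside, then $U\setminus U'$ splits $\eta'$ and $U'\setminus U$ splits $\eta$. The set $U\setminus U'$ is minimizing and omits $s$, a contradiction. If $\eta'$ lies inside $U$ and $\eta$ lies outside $U'$, then $U\cap U'$ splits $\eta'$ and $U\cup U'$ splits $\eta$. Now $U\cap U'$ is minimizing and omits $s$, again a contradiction. The last case is symmetric.

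Consequently $U=\{(v,h_v):v\in U_0\}$ for a set $U_0$ of symbols. This set contains $(a,\epsilon)$. It does not contain $(a,-\epsilon)$, for otherwise $U$ would contain a whole handle of type $a$, and hence a translate of $s$ other than $s$. For $j\neq a$, it contains both or neither of $(j,\pm)$.

Choose a spanning tree of the subgraph induced by $U$ which contains all its handles. Let $g_v\in\pi$ be the product of the labels along the tree from $s$ to $(v,h_v)$, inverting the labels of edges traversed backwards. Then $\bar g_v=h_v$, and $g_{(j,+)}=g_{(j,-)}=:g_j$ for $j\neq a$. Call a corner \emph{internal} if it has a lift with both endpoints in $U$. If it leads from $v$ to $v'$ and has label $g$, then $g_v\,g\,g_{v'}^{-1}$ dies in $G$. This element is a product of fewer than $2n$ labels or inverses, so it equals $1$ by (7). Therefore the moves $x_j\mapsto g_j^{-1}x_jg_j$, for the $j\neq a$ occurring in $U_0$, change the labels of all internal corners to $1$. They do not change the letters.

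Next put $y=x_a^\epsilon$, and apply the moves $x_j\mapsto y\,x_j\,y^{-1}$ for the same indices $j$. The outcome can be spelled as follows. Write $y$ at every left end lying in $U_0$, write $y^{-1}$ at every right end lying in $U_0$, and delete the original letters $x_a^{\pm1}$. At each internal corner, the two new letters cancel. If $I$ is the number of internal corners, the number of remaining letters $x_a^{\pm1}$ is at most
$$
\sum_{(j,\sigma)\in U_0}c_j-2I=f(U)-c_a<c_a .
$$
The equality holds because the left side counts the corner edges split by $U$, and $\eta$ is the only split handle. The numbers of the other letters have not increased. This contradicts the minimality of the spelling. $\Box$
\medskip

We next compute the extreme coefficient of the correlator. Give each corner edge $e$, leading from a vertex $v$ to a vertex $v'$, a variable $t_e$. Let $T$ be the antisymmetric matrix, indexed by the vertices, to which $e$ contributes $t_e$ at the entry $(v,v')$ and $-t_e$ at $(v',v)$. Let $J$ be the antisymmetric matrix to which each handle contributes $1$ at $((j,+,h),(j,-,h))$ and $-1$ at the transposed entry. List the endpoints of the handles consecutively, with $+$ first, and put
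$$
Q(t)={\rm Pf}(J-T),\qquad Q(0)=1 .
$$
For a variable $\xi$, let $p_k(\xi)$ be the coefficient of $\prod_et_e^k$ in the power series $Q^\xi$. The binomial expansion of $(1+(Q-1))^\xi$ shows that $p_k$ is a polynomial of degree at most $kL$.

The following computation is the $\Sp(N)$ version of the Gaussian method for generating functions of spin networks [11]. We write $(\xi)_r=\xi(\xi+1)\cdots(\xi+r-1)$.

\medskip\noindent
{\scshape Lemma 3.} \emph{Up to a sign, and a power of $2N$ coming from the words contained in $\pi$, the coefficient of $\prod_jz_j^{k|G|c_j}$ in $W_{G,N,k}$ is}
$$
\frac{(k!)^L}{\prod_j\bigl[(2N)_{kc_j}\bigr]^{|G|}}\ p_k(-2N).
\eqno(8)
$$
\emph{This holds for every spelling whose graph has no loops, minimal or not.}
\medskip

\emph{Proof.} To obtain this monomial, we must take the term $z_jP^\epsilon$ from (6) in every letter. Let $u_{j,h}$ be the unit vector describing $X_{j,h}$, and attach the vector $u_v=u_{j,h}^{\pm}$ to the vertex $v=(j,\pm,h)$. The trace of a product of the rank-one operators $P^\epsilon$ factorizes over the corners. So, up to the stated factors, the coefficient is the average of
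$$
\prod_e\omega_e^k,\qquad \omega_e=\omega(u_v,u_{v'})\quad\hbox{for $e$ leading from $v$ to $v'$},
$$
over the product of the unit spheres.

This function is homogeneous of real degree $2kc_j$ in $u_{j,h}$. A standard complex Gaussian vector in ${\mathbb C}^{2N}$ has $\langle|u|^{2r}\rangle=(2N)_r$, and its length is independent of its direction. We may therefore take the $u_{j,h}$ to be independent Gaussian vectors, provided that we divide by the denominator of (8).

The Gaussian average of $\exp\sum_et_e\omega_e$ factorizes over $\nu=1,\dots,N$. Fix $\nu$, and let $(\alpha_v,\beta_v)$ be the $\nu$-th pair of coordinates of $u_v$. The $\alpha_v$ are independent standard complex Gaussian variables, and the definition of $u^-$ gives $J\beta=\bar\alpha$. The exponent is $\alpha^{\sf T}T\beta=\alpha^{\sf T}TJ^{-1}\bar\alpha$. For small $t$, its exponential has the average
$$
\det(1-TJ^{-1})^{-1}=\det(J-T)^{-1}=Q^{-2}.
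$$
Hence $\bigl\langle\exp\sum_et_e\omega_e\bigr\rangle=Q^{-2N}$. Comparing the coefficients of $\prod_et_e^k$ gives (8). $\Box$
\medskip

It remains to show that $p_k$ is not the zero polynomial. We use two published theorems.

\emph{Seymour's theorem on sums of circuits} [12]. Non-negative rational weights on the edges of a finite graph form a non-negative rational combination of indicator functions of circuits if and only if, in every cut, no edge outweighs all the others together.

\emph{The theorem of Duistermaat and van der Kallen} [13]. If the Newton polytope of a complex Laurent polynomial $F$ in several variables contains the origin, then $F^k$ has a non-zero constant term for infinitely many $k\geq1$.

For the handles of $H$, Seymour's condition is Lemma~2. For the corner edges it is automatic: every vertex has even weighted degree $2c_j$, so a cut containing an edge of weight $1$ has weight at least $2$. Thus the weight function of $H$ is a combination $\sum_Z\mu_Z{\bf 1}_Z$ of circuits $Z$, with all $\mu_Z>0$.

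At each vertex, the handle weighs exactly as much as all the corner edges together. A circuit through the vertex uses either the handle and one corner edge, or two corner edges. The second possibility would destroy this balance. So every $Z$ in the sum alternates between handles and corner edges.

Now expand the Pfaffian. The polynomial $Q$ is a signed sum, over the perfect matchings of $H$, of the products of the variables of their corner edges. A perfect matching is determined by its corner edges, so no two terms cancel. The corner edges of an alternating circuit $Z$, together with the handles outside $Z$, form a perfect matching. Hence the Newton polytope of $Q$ contains the restriction of ${\bf 1}_Z$ to the corner edges. It also contains the origin. For an integer $r\geq\max(1,\sum_Z\mu_Z)$, it therefore contains $(1/r,\dots,1/r)$. Equivalently, the Newton polytope of
$$
F=Q^r\prod_et_e^{-1}
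$$
contains the origin. The constant term of $F^k$ is $p_k(rk)$, so $p_k(rk)\neq0$ for infinitely many $k$.

For each such $k$, the polynomial $p_k$ has at most $kL$ zeros. By Lemma~3, the monomial $\prod_jz_j^{k|G|c_j}$ occurs in $W_{G,N,k}$ for all but at most $kL$ values of $N$. Part (a) now gives $c_j\leq\gl_j$, while Lemma~1 gives $\gl_j\leq c_j$. This proves (b) and completes the proof of the Theorem.

Two examples in the sphere ${\cal M}^D=S^D$ illustrate formula (8). For the Borromean-type loop $w=x_1x_2x_1^{-1}x_2^{-1}$, the ordinary linking numbers vanish. With a suitable numbering of the corners, $Q=1\pm t_1t_3\pm t_2t_4$. For $k=1$, the coefficient of $z_1^2z_2^2$ is $\pm1/(2N(2N+1))$, so $\gl_1=\gl_2=2$. For ${\rm SU}(2)$, direct integration gives
$$
2-\textstyle{1\over6}(z_1-z_1^{-1})^2(z_2-z_2^{-1})^2,
$$
in agreement with (8).

The powers $k>1$ cannot be dispensed with in the first assertion of (b). For
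$$
w=x_5x_2^{-1}x_3x_5^{-1}x_1x_3^{-1}x_4x_1^{-1}x_2x_4^{-1},
$$
the graph $H$ is the Petersen graph with its five spokes as handles, the familiar obstruction to integral sums of circuits [12]. Here $Q-1$ consists of five monomials of degree four. Each of the ten variables occurs in exactly two of them, and each pair of monomials shares one variable. For odd $k$, the total degree $10k$ is not divisible by four, so the coefficient (8) vanishes for every $N$. For $k=2$, the only contribution is the product of all five monomials, and the coefficient is $\pm2^{10}(2N)_5/[(2N)_4]^5\neq0$. Hence all five geometric linking numbers equal $2$, although all the ordinary ones are zero.

For residually finite $\pi$, the Theorem has three immediate applications. First, BF observables detect splitting: $S_j$ bounds a ball disjoint from the rest of the link if and only if every $W_{G,N,k}$ is independent of $z_j$. Second, the equalities $c_j=\gl_j$ show that one system of pairwise disjoint balls realizes all $n$ minima at once. Third, if $\pi$ is finite, in particular if ${\cal M}^D$ is simply connected, the correlators determine a link with given $n$ and $m$ up to finitely many isotopy classes. Indeed, they fix the total number $\sum_j\gl_j$ of letters in a minimal spelling, only finitely many such spellings exist, and each determines the link up to isotopy.

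The values of $G$, $N$ and $k$ attaining (4) depend on the link, and the proof gives no explicit bound on $k$. Knotted spheres are not covered. Neither are manifolds whose fundamental group is infinite cyclic or a free product, where a flat connection on the complement need not single out a background $\rho$.

\end{document}
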